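\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\ep}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\ww}{\mathsf{w}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\spec}{spec}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Stable and unstable generalized solitary waves]{Stable and Unstable Generalized Solitary Waves in the Gravity-Capillary Whitham Equation}
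\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For Bond numbers between $0$ and $1/3$ the gravity-capillary Whitham equation has generalized solitary waves, in which a KdV core is flanked by exponentially small ripples. They are indexed by the phase $\theta\in(-\pi/2,\pi/2]$ of the ripple. We determine their spectral stability in $L^2(\R)$ for every phase other than two transition values. The waves are stable for $0<\theta<\arctan\pi$. They have one real unstable eigenvalue for $\theta<0$, and a complex pair of unstable eigenvalues for $\theta>\arctan\pi$. The unstable eigenvalues are exponentially small, and we compute them to leading order. In particular the waves constructed by Johnson and Wright are unstable, although their ripples are stable. The stability window does not depend on the Bond number, and the same result holds for the fifth-order KdV equation.
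\end{abstract}

\maketitle

\section{Introduction}

\subsection{Generalized solitary waves}
We consider equations of the form
\be\label{pde}
u_t+\big(m(D)u+u^2\big)_x=0,\qquad D=-i\partial_x .
\ee
The main example is the gravity-capillary Whitham equation, for which $m$ is the phase speed of linear water waves with Bond number $\beta$:
\be\label{whitham}
m(k)=\sqrt{(1+\beta k^2)\frac{\tanh k}{k}},\qquad 0<\beta<1/3 .
\ee
We use only the following properties of $m$.
\begin{enumerate}[(M1)]
\item $m$ is even, real on $\R$, and holomorphic in a region $|\Im k|<d_0(1+|\Re k|)$. For some $p>0$, $m(k)/k^p$ has a positive limit as $\Re k\to+\infty$ in this region.
\item $m(k)=1-\gamma k^2+O(k^4)$ with $\gamma>0$.
\item $(km(k))''$ has exactly one zero in $(0,\infty)$.
\end{enumerate}
The symbol \eqref{whitham} has these properties with $p=1/2$ and $\gamma=(1-3\beta)/6$; we check (M3) in the Appendix. So does the fifth-order KdV symbol $1-\gamma k^2+k^4$.

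Let $c=1+\gamma\ep^2$ with $0<\ep\ll1$, and put $\ell(k)=c-m(k)$. A wave $u=w(x-ct)$ solves \eqref{pde} if
\be\label{twe}
\ell(D)w=w^2 .
\ee
The KdV approximation predicts $w\approx\ep^2\sigma(\ep x)$, where $\sigma(X)=\frac{3\gamma}{2}\sech^2(X/2)$. However, $\ell$ has a positive zero $\kappa=\kappa_0+O(\ep^2)$, so linear waves of this wavenumber travel with the soliton. Their group velocity relative to it is $V=\kappa m'(\kappa)>0$. Small even periodic solutions $P_a(x)\approx a\cos k_ax$ of \eqref{twe} bifurcate from $k_0=\kappa$. The soliton is then replaced by \emph{generalized solitary waves}, or \emph{nanopterons}, which approach translates of $P_a$ at infinity. These were constructed for water waves in \cite{Beale,Sun}, for the fifth-order KdV equation in \cite{AT}, and for \eqref{whitham} by Johnson and Wright \cite{JW}. See also \cite{Boyd,Lombardi,Faver}.

Fix a smooth $\chi$ with $\chi(X)+\chi(-X)=1$ and $\chi=0$ for $X\le-1$, and let $\chi_\pm(x)=\chi(\pm\ep x)$. For $\theta\in(-\pi/2,\pi/2]$ put
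\[
P_\pm(x)=P_a\Big(\pm x-\frac{\theta+\pi/2}{k_a}\Big)\approx a\sin(\pm k_ax-\theta).
\]
A \emph{family of nanopterons of phase $\theta$} is a family of even solutions of \eqref{twe}, defined for small $\ep$, of the form
\be\label{class}
w=\ep^2\sigma(\ep x)+\chi_+P_++\chi_-P_-+R,\qquad a=O(\ep^\infty),\quad \|R\|_{L^\infty}=o(\ep^2),
\ee
where $e^{q\ep|x|}R\in L^2(\R)$ for some fixed $q>0$. Since $a$ may have either sign, this range of $\theta$ covers all phases. The waves of \cite{JW} have $P_+=P_-$, and form a family of phase $\pi/2$.

\subsection{The stability problem}
Linearizing \eqref{pde} about $w$ in the moving frame gives $v_t=Lv$, where
\[
L=\partial_x\Hc,\qquad \Hc=\ell(D)-2w .
\]
We take $L$ on $L^2(\R)$ with domain $H^{1+p}(\R)$. Its spectrum is symmetric in both axes, and $w$ is \emph{spectrally stable} if $\spec L\subset i\R$.

Johnson and Wright \cite[Section 5]{JW} evaluated the modulational index of \cite{HJ} numerically and found their ripples to be modulationally stable. They took this as a sign that their waves might be spectrally stable, and left two questions open. Is the rest of the spectrum of the ripple stable? And what does the core contribute? We answer both.

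Questions of the first kind are now well studied. The ripples of the fifth-order KdV equation are spectrally stable \cite{HLS}, and periodic capillary-gravity waves are treated in \cite{SW,HY}. The transverse instability of nanopterons proved in \cite{HW} also comes from the ripple alone. On the second question there is formal and numerical work on radiating solitons \cite{BGK,Boyd,TYP}. We know of no previous theorem, for any model, that decides the stability of a wave of the type \eqref{class} under one-dimensional perturbations. There are three obstacles. The form $\Hc$ has infinitely many directions of each sign, so index counts do not apply. Waves leave the core in both directions, so no exponential weight moves the essential spectrum off the axis. Finally, the answer depends on terms beyond all orders in $\ep$.

\subsection{Formal computations and the main results}
We first need the size of the ripple.

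\begin{proposition}\label{exist}
There are a constant $S>0$ and a function $\rho=(S+o(1))e^{-\pi\kappa_0/\ep}$ with the following property. For each $\theta\in(-\pi/2,\pi/2]$ there is a family of nanopterons of phase $\theta$, and every such family satisfies
\[
a\sim\frac{\rho}{\cos\theta}\quad(\theta\ne\pi/2),\qquad\qquad a\sim\frac{m'(\kappa)\rho}{6\gamma\ep}\quad(\theta=\pi/2).
\]
\end{proposition}

Put $\tau=a\sin\theta/\rho$. Thus $\tau\to\tan\theta$ if $\theta\neq\pi/2$, and $\tau\to+\infty$ if $\theta=\pi/2$.

Now think of the core as a particle. Its mass $I=\int w$ and momentum $Q=\frac12\int w^2$ are functions of its speed, with $I_c\approx3/\ep$ and $Q_c\approx9\gamma\ep/2$. Displace it by an amount proportional to $e^{\lambda t}$. Three forces act on it.
\begin{itemize}
\item The core emits a wave of amplitude $2\rho$, which interferes with the incoming ripple. This gives a restoring force with stiffness $\kappa V\rho^2\tau$.
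\item A faster core radiates more. This gives damping with coefficient $2V\rho\rho_c$.
\item An accelerating core sheds a long shelf. This amplifies oscillations, as it does for the forced KdV equation \cite{GPT}, and contributes the cubic term familiar from the Evans function of \cite{PW92}.
\end{itemize}
One is led to
\be\label{formal}
\kappa V\rho^2\tau+2V\rho\rho_c\,\lambda+Q_c\lambda^2+\tfrac12I_c^2\lambda^3=0 .
\ee
Since $\rho_c/\rho\approx\pi\kappa/(2\gamma\ep^3)$, the damping and the amplification are of the same order in $\ep$, and they balance at $\tau=\pi$. Our main result says that \eqref{formal} is correct and that there is no other source of instability.

\begin{theorem}\label{main}
Assume \emph{(M1)--(M3)}. Let $w$ be a family of nanopterons of phase $\theta$, where $\theta\neq0$ and $\theta\ne\arctan\pi$. For all sufficiently small $\ep$ the essential spectrum of $L$ lies in $i\R$, and the following hold.
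\begin{enumerate}[(i)]
\item If $-\pi/2<\theta<0$, then $\spec L\setminus i\R$ consists of two real eigenvalues $\pm\lambda$, with
\[
\lambda\sim\rho\sqrt{\frac{2\kappa V|\tau|}{9\gamma\ep}} .
\]
\item If $0<\theta<\arctan\pi$, then $\spec L\subset i\R$.
\item If $\arctan\pi<\theta\le\pi/2$, then $\spec L\setminus i\R$ consists of four eigenvalues $\pm\lambda$, $\pm\bar\lambda$, with
\[
\Im\lambda\sim\rho\sqrt{\frac{2\kappa V\tau}{9\gamma\ep}},\qquad
\Re\lambda\sim\frac{\kappa V\rho^2}{9\gamma^2\ep^4}\,(\tau-\pi).
\]
\end{enumerate}
\end{theorem}

\begin{cor}
For every $\beta\in(0,1/3)$ the gravity-capillary Whitham equation has spectrally stable generalized solitary waves. The waves constructed in \cite{JW} are not among them: for small $\ep$ they are unstable, with growth rate $\Re\lambda\sim V^2\rho^2/(54\gamma^3\ep^5)$.
\end{cor}

Section \ref{S:waves} constructs the waves. Section \ref{S:ripple} treats the ripple, and Section \ref{S:away} confines unstable spectrum to a disc of radius $o(\ep^3)$. Section \ref{S:small} justifies \eqref{formal} in that disc. Three technical proofs are in the Appendix.

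\section{Conventions}

\subsection{Orders of magnitude}
Constants $C$ and $c_1$ are positive, do not depend on $\ep$, and may change from line to line. We write $\Ot(y)$ for a quantity bounded by $C\ep^{-N}|y|$ for some fixed $N$. We put $X=\ep x$ and $\jb t=1+|t|$. We may assume $q\le1/5$, and we set $\mu=q/4$.

\subsection{Function spaces}
For $t\in\R$ let $H^j_t=\cosh^{-t}(X)H^j(\R)$ and $Z^j_t=e^{tX}H^j(\R)$, with norms
\[
\|f\|_{j,t}=\ep^{1/2}\|\cosh^t(X)f\|_{H^j},\qquad \|f\|_{Z^j_t}=\ep^{1/2}\|e^{-tX}f\|_{H^j}.
\]
When $j=0$ we write $L^2_t$, $\|f\|_t$ and $Z_t$. For $t>0$ we have $L^2_t\subset Z_{\pm t}\subset L^2_{-t}$. Let $\Sc f(x)=f(-x)$. We use the bilinear forms $(f,g)=\int fg\,dx$ and $[f,g]=(f,\Sc g)$. Note that
\[
|(f,g)|\le\ep^{-1}\|f\|_t\|g\|_{-t},\qquad |[f,g]|\le\ep^{-1}\|f\|_{Z_t}\|g\|_{Z_t}.
\]
Square brackets around two operators denote a commutator.

\subsection{Fourier analysis}
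We take $\hat f(k)=\frac1{2\pi}\int fe^{-ikx}dx$, so that $\widehat{fg}=\hat f*\hat g$. A multiplier acts on $Z_t$ through its symbol on the line $\Im k=-t\ep$. Taylor expansion at $0$ and $\pm\kappa$ gives, as in \cite{JW},
\be\label{kdvlim}
\sup_{\Im K=t}\Big|\frac{\ep^2}{\ell(\ep K)}-\frac1{\gamma(1+K^2)}\Big|\le C_t\,\ep,\qquad 0<|t|\le 1/2 .
\ee
So $\ell(D)^{-1}$ has norm $O(\ep^{-2})$ on $Z_t$. We call $e^{\pm i\kappa x}f(X)$, or a sum of two such terms, \emph{oscillatory of size $y$} if $f$ and $\partial_Xf$ are $O(y)$ in the space at hand. By \eqref{kdvlim} and one integration by parts,
\be\label{osc}
\ell(D)^{-1}\text{ maps oscillatory functions of size $y$ to functions that are }O(y/\ep).
\ee
For a multiplier $M$ of finite order that is holomorphic in a fixed strip, $[M,\chi_+]=\chi_-M\chi_+-\chi_+M\chi_-$. This commutator therefore maps $H^j_{-t}$ to $H_t^{j'}$ for every fixed $t$, where $j-j'$ is the order of $M$.

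We also recall that the even part of the kernel of $\gamma(1-\partial_X^2)-2\sigma$ is trivial. On $Z_t$, $|t|<1$, its kernel is spanned by $\sigma'$ and its range is $\{f:(f,\sigma')=0\}$.

\subsection{The dispersion relation}
Let $\Omega(k)=-k\ell(k)$. By (M1)--(M3), and including the case $\ep=0$, this odd function is first concave and then convex on $(0,\infty)$. It is negative on $(0,\kappa)$ and has a single, nondegenerate, critical point $k_g\in(0,\kappa)$. Also $\Omega'(\kappa)=V$ and $\Omega''>0$ on $[k_g,\infty)$. Comparing $\Omega$ with its tangent at $\kappa$, first on the convex part and then at the two ends of the concave part, gives
\be\label{tangent}
\Omega(k)>V(k-\kappa)\qquad\text{for }k\ge0,\ k\neq\kappa .
\ee

\section{Generalized solitary waves of arbitrary phase}\label{S:waves}

\subsection{The core}
Following the idea of Beale \cite{Beale}, we remove the resonance with one free parameter. Let
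\[
\mathsf g(X)=\frac{e^{-X^2/4}}{2\sqrt\pi},\qquad \mathsf H(X)=\int_{-\infty}^X\mathsf g,\qquad g(x)=2\ep\,\mathsf g(\ep x)\cos\kappa x .
\]

\begin{proposition}\label{core}
Near each small value of $\ep$ there are a real even function $\phi(x)=\ep^2W(\ep x)$ and a number $s$, both smooth in $\ep$, such that
\be\label{phi}
\ell(D)\phi-\phi^2=-sg .
\ee
For all $j$ we have $|\partial_X^j(W-\sigma)|+|\partial_X^j\,\ep\partial_\ep W|\le C_j\ep^{1/2}e^{-|X|/2}$. For some constant $S_0>0$,
\be\label{stokes}
s=(S_0+o(1))e^{-\pi\kappa_0/\ep},\qquad \frac{s_c}{s}=\frac{\pi\kappa+o(1)}{2\gamma\ep^3}.
\ee
\end{proposition}

The subscript $c$ denotes $\partial_c=(2\gamma\ep)^{-1}\partial_\ep$. The proof is in the Appendix. We define $\rho=s/m'(\kappa)$. From now on $I=\int\phi$ and $Q=\frac12\int\phi^2$, so that
\be\label{IQ}
I\sim6\gamma\ep,\qquad Q\sim3\gamma^2\ep^3,\qquad I_c\sim3/\ep,\qquad Q_c\sim9\gamma\ep/2 .
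\ee
Expanding $\ell$ at $\kappa$ gives
\be\label{emit}
\ell(D)\big(2\rho\,\mathsf H(X)\sin\kappa x\big)=sg+(\text{oscillatory of size }\ep^2\rho).
\ee

\subsection{The linear problem}
Let $G^\pm$ be the inverse of $\ell(D)$ on $Z_{\pm q}$, and $G=\frac12(G^++G^-)$. Put $\mathsf s=(\chi_+-\chi_-)\sin\kappa x$. For even $f\in L^2_q$ the residue theorem gives $G^+f-G^-f=2t\sin\kappa x$ with $t=(f,\cos\kappa x)/m'(\kappa)$. Hence
\be\label{G}
Gf=t\,\mathsf s+\chi_-G^+f+\chi_+G^-f .
\ee
This is the only even solution of $\ell(D)y=f$ in $\R\mathsf s+L^2_q$, since the only even tempered solutions of $\ell(D)y=0$ are multiples of $\cos\kappa x$.

By \eqref{kdvlim}, $1-2G\phi$ is within $o(1)$ in norm of $1-2\gamma^{-1}(1-\partial_X^2)^{-1}\sigma$, which is invertible on the even part of $L^2_{-q}$. So for even $f\in L^2_q$ the problem
\[
(\ell(D)-2\phi)y=f,\qquad y=r+t\,\mathsf s,\quad r\in H^p_q\text{ even},
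\]
has a unique solution $r=\Rc f$, $t=\Ac f$. It satisfies
\be\label{lin}
y=(1-2G\phi)^{-1}Gf,\qquad \Ac f=\frac{(f+2\phi y,\cos\kappa x)}{m'(\kappa)},\qquad \|\Rc f\|_q+|\Ac f|\le C\ep^{-2}\|f\|_q .
\ee
Two cases matter. In both we use \eqref{osc}, and in the first also \eqref{emit}:
\be\label{two}
\begin{aligned}
f&=sg:& y&=\rho(2\mathsf H-1)\sin\kappa x+O(\ep\rho),& \Ac f&\sim\rho,\\
f&=2\phi\cos\kappa x:& y&=O(\ep),& \Ac f&\sim6\gamma\ep/m'(\kappa).
\end{aligned}
\ee
The errors in $y$ are measured in $L^2_{-q}$.

\subsection{Proof of Proposition \ref{exist}}
For $k$ near $\kappa$ and $n\neq\pm1$ we have $|\ell(nk)|\ge c_1\ep^2\jb n^p$. So for $|a|\le\ep^{N}$, with $N$ large, Lyapunov--Schmidt reduction gives the locally unique even periodic solution with first harmonic $a\cos k_ax$. It satisfies $k_a=\kappa+\Ot(a^2)$ and
\be\label{Pa}
P_a=a\cos k_ax+\frac{a^2}{2\ell(0)}+\frac{a^2\cos2k_ax}{2\ell(2\kappa)}+\Ot(a^3),\qquad
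\ell(k_a)=\frac{a^2}{\ell(0)}+\frac{a^2}{2\ell(2\kappa)}+\Ot(a^3).
\ee
Write $w=\phi+\mathsf P+r$ with $\mathsf P=\chi_+P_++\chi_-P_-$. In $H^j_{-q}$ we have $\mathsf P=a\cos\theta\,\mathsf s-a\sin\theta\cos\kappa x+\Ot(a^2)$. Moreover
\[
\ell(D)\mathsf P-\mathsf P^2=[\ell(D),\chi_+](P_+-P_-)+\chi_+\chi_-(P_+-P_-)^2 .
\]
Therefore \eqref{twe} is equivalent to
\be\label{fixed}
r=\Rc f,\qquad a\cos\theta=\Ac f,\qquad f=sg-2a\sin\theta\,\phi\cos\kappa x+f_a+2\mathsf Pr+r^2,
\ee
where $f_a$ depends continuously on $a$, does not involve $r$, and is $\Ot(a^2)$ in every $H^j_q$.

For $|a|\le\rho^{3/4}$ the first equation is solved by contraction in the ball of radius $\rho^{1/2}$ in $H^1_q$. The solution is continuous in $a$ and is $\Ot(\rho+|a|)$. By \eqref{two} the second equation becomes
\be\label{amp}
a\Big(\cos\theta+\frac{6\gamma\ep(1+o(1))}{m'(\kappa)}\sin\theta\Big)=\rho(1+o(1))+\Ot(a^2+\rho^2).
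\ee
It has a solution by the intermediate value theorem. This proves existence.

Conversely, take any family \eqref{class}. Then $\|2\mathsf P+r\|_{L^\infty}=o(\ep^2)$, so \eqref{lin} lets us absorb the last two terms of $f$. We get $r=\Ot(\rho+|a|)$ in $L^2_q$, and then in every $H^j_q$ by bootstrapping. Thus \eqref{amp} holds again, and it gives the asymptotics of $a$. \qed

\medskip
We record what the proof gives for $y:=w-\phi$. We have $c_1\rho\le a\le C\rho/\ep$. The function $y$ is $\Ot(a)$ in every $C^j$, and $y-\mathsf P$ is $\Ot(a)$ in every $H^j_q$. Finally,
\be\label{y}
y=-a\sin\theta\cos\kappa x+\rho(2\mathsf H-1)\sin\kappa x+O(\ep a)\quad\text{in }L^2_{-q}.
\ee

\section{The spectrum of the ripple}\label{S:ripple}

In this section $P$ is a translate of $P_a$, where $0\le a\le C\rho/\ep$, and $L_P=\partial_x(\ell(D)-2P)$. Let $L_\xi=e^{-i\xi x}L_Pe^{i\xi x}$, acting on $2\pi/k_a$-periodic functions. Then $\spec L_P=\bigcup_{\xi\in\R}\spec L_\xi$. We write $\lambda=-i\omega$ throughout.

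\begin{lemma}\label{krein}
There is $\lambda_*$, independent of $\ep$, such that neither $L$ nor any $L_\xi$ with $\xi\in\R$ has an eigenvalue with $\Re\lambda\ne0$ and $|\lambda|\ge\lambda_*$.
\end{lemma}

\begin{proof}
If $Lv=\lambda v$ and $\Re\lambda\neq0$, then pairing with $\Hc\bar v$ gives $(\Hc v,\bar v)=0$. The equation shows that the part of $v$ with wavenumbers $|k|\le2\kappa$ has norm at most $C\|v\|/|\lambda|$. Since $\ell\le-c_1$ for $|k|\ge2\kappa$ and $w=O(\ep^2)$, we get $(\Hc v,\bar v)<0$ for large $|\lambda|$. The proof for $L_\xi$ is the same.
\end{proof}

\begin{lemma}\label{collide}
For $k$ in a bounded part of a sufficiently thin fixed strip about $\R$, and all integers $n\neq0$,
\[
|\Omega(k+n\kappa)-\Omega(k)|\ge c_1|\Omega(k)|^2 .
\]
\end{lemma}

\begin{proof}
We may take $n\ge1$, and large $n$ are trivial. First let $\ep=0$ and $k\in\R$. A zero of the left side gives $k_1\ge k_2$ with $k_1+k_2=n\kappa$ and $\Omega(k_1)+\Omega(k_2)=0$. If $k_2<0$, then $k_1=|k_2|+n\kappa$ and so $\Omega(k_1)>\Omega(|k_2|)$, which is impossible. If $k_2\ge0$ and $n=1$, both terms are nonpositive, so $k_2=0$. If $k_2\ge0$ and $n\ge2$, then \eqref{tangent} forces $n=2$ and $k_1=k_2=\kappa$.

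So the only real zeros are $k=0,-\kappa$ for $n=1$, which are simple, and $k=-\kappa$ for $n=2$, which is double. For $\ep>0$ these points are still zeros of the same order, and $\Omega$ vanishes at them. By Hurwitz's theorem there are no other zeros in a thin strip.
\end{proof}

In Fourier coefficients, with $P=P_a$, the equation $L_\xi u=\lambda u$ reads
\be\label{bloch}
\big(\omega-\Omega(nk_a+\xi)\big)u_n=2(nk_a+\xi)(Pu)_n .
\ee
For $|\lambda|\le\lambda_*$, $|\Re\xi|\le k_a$ and $|\Im\xi|\le\ep$, we may eliminate all modes with $|n|$ larger than a fixed $n_0$. This leaves a holomorphic determinant, real for real arguments:
\be\label{Delta}
\Delta(\xi,\omega)=\prod_{|n|\le n_0}\big(\omega-\Omega(n\kappa+\xi)\big)+\Ot(a).
\ee
Its zeros $\xi$, taken modulo $k_a$, are the \emph{Floquet exponents} of $\lambda$.

Let $\D=\{|\lambda|\le\eta_0\ep^3\}$, where $\eta_0$ is a small constant depending on $\mu$.

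\begin{proposition}\label{ripple}
We have $\spec L_P\subset i\R$. Moreover, for $\lambda\in\D$ there is a solution $\psi_\lambda=e^{i\xi x}u$ of
\[
(\ell(D)-2P)\psi'=\lambda\psi
\]
with the following properties.
\begin{enumerate}[(i)]
\item The exponent $\xi$ and the periodic factor $u=1+\Ot(a)$ are holomorphic in $\lambda$, and $\psi_\lambda$ is real for real $\lambda$. Also $\lambda=i\xi\,(\ell(\xi)+\Ot(a^2))$ and $|\xi|\le\mu\ep/2$.
\item $\psi_0=1+C_*P$ with $|C_*|\le C$.
\item If $\Re\lambda>0$, then $\Im\xi<0$. This $\xi$ is a simple Floquet exponent, and it is the only one with $-\mu\ep\le\Im\xi\le0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a small $\xi_1>0$ and let $\xi$ be real with $|\xi|\le k_a/2$. By Lemma \ref{krein} we need only consider bounded $\omega$. By Lemma \ref{collide}, the zeros in $\omega$ of the product in \eqref{Delta} are simple and uniformly separated, except for the three with $|n|\le1$ when $|\xi|\le\xi_1$. Simple real zeros stay real. It remains to treat those three.

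Put $\omega=\nu\xi$, with $|\nu|\le2V$ and $0<|\xi|\le\xi_1$. Dividing \eqref{bloch} by $nk_a+\xi$ gives $M(\xi,\nu)u=0$, where
\[
M=\operatorname{diag}\Big(\ell(nk_a+\xi)+\frac{\nu\xi}{nk_a+\xi}\Big)-2P .
\]
This is holomorphic up to $\xi=0$. Eliminate the modes $|n|\ge2$, and use the basis $1$, $\sqrt2\cos k_ax$, $\sqrt2\,i\sin k_ax$. We obtain a symmetric matrix $(T_{jk})_{j,k=0}^2$, real for real $(\xi,\nu)$. By reflection, $T_{02}$ and $T_{12}$ are odd in $\xi$ and the other entries are even. Since $M(0,\nu)P'=0$, we have $T_{22}=0$ at $\xi=0$. Hence
\[
\widetilde T=\operatorname{diag}(1,1,\xi^{-1})\,T\,\operatorname{diag}(1,1,\xi^{-1})
\]
is holomorphic. From \eqref{Pa}, with $\vartheta=\Omega''(\kappa)/(2\kappa)+(\nu-V)/\kappa^2$,
\[
\widetilde T\approx\begin{pmatrix}\nu+\ell(\xi)&-\sqrt2\,a&0\\[2pt]
-\sqrt2\,a&\dfrac{2\kappa a^2}{\Omega(2\kappa)}-\vartheta\xi^2&\dfrac{\nu-V}{\kappa}\\[8pt]
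0&\dfrac{\nu-V}{\kappa}&-\vartheta\end{pmatrix}.
\]
The error is $\Ot(a^2)$ in the first row and column. It is $O(\xi^4)+\Ot(a^2\xi^2)+\Ot(a^3)$ in the middle entry, and $O(\xi^2)+\Ot(a^2)$ in the rest.

Thus $\det\widetilde T$ is close to $-\nu(\nu-V)^2/\kappa^2$. It is positive at $\nu=-V/2$, and negative at $\nu=V/2$ and $\nu=3V/2$. At $\nu=V$, eliminate the first row and column. By \eqref{tangent}, $\Omega(2\kappa)-\kappa V\ge c_1$, so
\[
\frac{2\kappa}{\Omega(2\kappa)}-\frac2V\le-c_1 .
\]
The remaining diagonal entries are therefore at most $-c_1(a^2+\xi^2)$ and $-c_1$. The off-diagonal entry is $O(\xi^2)+\Ot(a^2)$. So $\det\widetilde T>0$ at $\nu=V$, and there are three real roots $\nu$. The case $\xi=0$ follows by continuity. This proves $\spec L_P\subset i\R$.

The root near $\nu=0$ is simple. It extends holomorphically to complex $\xi$ and equals $-\ell(\xi)+\Ot(a^2)$. Its null vector is $(1,t_1,t_2)$ with $t_1,t_2=O(a)$, because the lower right block has determinant close to $-V^2/\kappa^2$. Let $\tilde u$ be the corresponding solution of $M\tilde u=0$. It has mean one, and $\xi\tilde u$ is holomorphic. At $\xi=0$, $\xi\tilde u$ has components $(0,0,t_2)$, so it is a bounded multiple of $P'$.

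Put $\psi=e^{i\xi x}(D+\xi)^{-1}\xi\tilde u$. Then $(L_P-\lambda)\psi'=0$, which integrates to the stated equation. For $\lambda\in\D$ we can solve $\omega=\nu\xi$ for $\xi$. Normalizing by a factor $1+\Ot(a^2)$ and translating gives (i) and (ii).

For $\lambda\in\D$ the product in \eqref{Delta} has three zeros modulo $\kappa$ in $|\Im\xi|\le\mu\ep$, all at distance at least $c_1\ep$ from the boundary. One is close to $-i\lambda/\ell(0)$ and two are close to $i\lambda/V$. If $\Re\lambda>0$, one lies below the real axis and two lie above it. Now increase the amplitude from $0$ to $a$. No exponent leaves the strip, by Rouch\'e's theorem, and none crosses the real axis, by the first part. This proves (iii).
\end{proof}

We shall use the following standard fact. It follows by shifting the contour in the inverse Bloch transform; see \cite{Kuchment}.

\begin{lemma}\label{shift}
Let $\Re\lambda>0$, $|\lambda|\le\lambda_*$ and $0<t\le\mu$. Suppose that no Floquet exponent has $\Im\xi=-t\ep$, and that those with $-t\ep<\Im\xi<0$ are simple. Then $L_P-\lambda:Z_t^{j+1+p}\to Z_t^j$ is invertible. For $f\in H^j_{2\mu}$, the solutions of $(L_P-\lambda)v=f$ in $Z_t$ and in $L^2$ differ by
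\[
\sum_i\beta_i\,(f,e_i^*)\,e_i,\qquad\beta_i\neq0 .
\]
The sum is over these exponents, $e_i$ is the corresponding Bloch solution, and $e_i^*$ is the Bloch solution of the transposed equation with the opposite exponent. The same holds for $Z_{-t}$ and the exponents above the real axis.
\end{lemma}

\section{The spectrum away from the origin}\label{S:away}

Write $L_\pm=L_{P_\pm}$, $L_\phi=\partial_x(\ell(D)-2\phi)$ and $L^0=\partial_x\ell(D)$. Let $\Re\lambda>0$. By Proposition \ref{ripple}, $L_\pm-\lambda$ is invertible. The operators $\sum\chi_\pm(L_\pm-\lambda)^{-1}$ and $\sum(L_\pm-\lambda)^{-1}\chi_\pm$ invert $L-\lambda$ on the right and on the left, up to errors of lower order that are localized in space and hence compact. So $L-\lambda$ is Fredholm. It is invertible for $\Re\lambda>\|w'\|_{L^\infty}$, by the $L^2$ energy estimate. Therefore $\spec L\setminus i\R$ consists of isolated eigenvalues of finite multiplicity.

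The next lemma concerns the core alone. Its proof is in the Appendix.

\begin{lemma}\label{lap}
Fix $\eta>0$. Let $\ep$ be small, $\Re\lambda>0$ and $\eta\ep^3\le|\lambda|\le\lambda_*$. If $u\in H^{1+p}$, $f\in H^1_{\mu/2}$ and $(L_\phi-\lambda)u=f'$, then
\[
\|u\|_{-\mu/2}\le C\ep^{-2}\|f\|_{\mu/2}.
\]
\end{lemma}

\begin{proposition}\label{away}
Fix $\eta>0$. For small $\ep$, $L$ has no eigenvalue with $\Re\lambda>0$ and $|\lambda|\ge\eta\ep^3$.
\end{proposition}

\begin{proof}
Let $v$ be an eigenfunction. It lies in every $H^j$, and $|\lambda|\le\lambda_*$ by Lemma \ref{krein}.

\emph{The exponents.} Let $k_i$ be the roots of $\Omega(k)=\omega$ in $|\Im k|\le2\mu\ep$. They are not real, and their number is bounded. In this strip $\Re\Omega'\le-c_1\ep^2$ near $0$, and $\Omega'$ vanishes only at $\pm k_g$. So two roots can be close together only near $\pm k_g$, and there they lie on opposite sides of the real axis. Choose $t\in[\mu/2,\mu]$ so that all roots are at distance at least $c_1\ep$ from the lines $|\Im k|=t\ep$. Keep only the roots between these lines.

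By Lemma \ref{collide} and $|\omega|\ge\eta\ep^3$, at most one factor in \eqref{Delta} is smaller than $c_1\ep^6$ at any point. The zeros of the product are at most double, or come in at most close pairs. Hence the Floquet exponents between the two lines lie within $\Ot(a^{1/2})$ of the $k_i$, modulo $k_a$. As the amplitude increases from $0$ to $a$, no exponent crosses the real axis. So we can match each $k_i$ with an exponent in the same half-plane, and these exponents are simple.

Let $\chi_i=\chi_\pm$ and $P_i=P_\pm$ according as $\pm\Im k_i>0$. Eliminating the other modes in \eqref{bloch}, we see that the Bloch solution $e_i$ for $P_i$ equals $e^{ik_ix}+\Ot(a^{1/2})$ in every $H^j_{-2\mu}$.

\emph{Removing the ripple.} Since $(L_\pm-\lambda)\chi_\pm v$ is in $H^j_{2\mu}$, Lemma \ref{shift} gives
\[
v=r+\sum\alpha_i\chi_ie_i,\qquad r\in H^j_t .
\]
Take $j=2+2p$ and normalize so that $\|r\|_{j,t}+\sum|\alpha_i|=1$. Put $\tilde v=r+\sum\alpha_i\chi_ie^{ik_ix}$, which lies in $H^j(\R)$. We have
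\[
(L-\lambda)\chi_ie_i=[L,\chi_i]e_i-2\chi_i\partial_x\big((w-P_i)e_i\big),
\]
and likewise with $(L,w-P_i,e_i)$ replaced by $(L_\phi,\phi,e^{ik_ix})$. Subtracting, we find that $f:=(L_\phi-\lambda)\tilde v$ is $\Ot(a^{1/2})$ in $H_t^{1+p}$.

\emph{The contradiction.} The function $u=\tilde v+f/\lambda$ solves $(L_\phi-\lambda)u=\partial_x(\ell(D)-2\phi)f/\lambda$. By Lemma \ref{lap} and elliptic regularity, $\tilde v=\Ot(a^{1/2})$ in $H^j_{-t}$. Hence $(L^0-\lambda)\tilde v=f+2(\phi\tilde v)'$ is $\Ot(a^{1/2})$ in $H_t^{1+p}$. The functions
\[
v_\pm=\tilde v-\sum_{\pm\Im k_i>0}\alpha_ie^{ik_ix}\in Z^j_{\mp t}
\]
solve the same equation, and $(L^0-\lambda)^{-1}$ is $\Ot(1)$ on $Z_{\mp t}$. So $v_\pm=\Ot(a^{1/2})$, and the same follows for $r=\chi_+v_++\chi_-v_-$. The roots in each half-plane are well separated, so restricting $\tilde v-v_\pm$ to $0<x<1$ gives $\alpha_i=\Ot(a^{1/2})$. This contradicts the normalization.
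\end{proof}

\section{The small eigenvalues}\label{S:small}

In this section $\lambda=\ep^3\Lambda\in\D$ and $Z=Z_\mu$. On $Z$ the operator $\partial^{-1}=\int_{-\infty}^x$ has norm $O(1/\ep)$. Both $\partial^{-1}$ and $\Hc$ are symmetric for the form $[\cdot,\cdot]$.

\subsection{The shelf}
Functions in $Z$ decay to the left and may oscillate to the right. This suits the short waves, which travel to the right. The long wave travels to the left, and we must add it by hand. Let $\psi=\psi_\lambda$ be given by Proposition \ref{ripple} for $P=P_-$, and put
\[
\Psi=\psi+C_*(w-P_-),\qquad U=\frac{\Psi'}{\lambda},\qquad
b=-(w-P_-)\Big(2\,\frac{\psi'-\psi_0'}{\lambda}+C_*\Big).
\]
The function $b$ is holomorphic on $\D$ with values in $Z$, and
\be\label{b}
b=-\phi\Big(\frac{2i\xi}{\lambda}e^{i\xi x}+C_*\Big)+\Ot(a),\qquad \|b\|_Z\le C .
\ee
Using $\Hc w'=0$, $(\ell(D)-2P_-)P_-'=0$ and $\psi_0'=C_*P_-'$, one finds $\Hc\Psi'-\lambda\Psi=\lambda b$. With $L^{\mathsf T}=-\Hc\partial_x$ this gives
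\be\label{U}
(L-\lambda)U=b',\qquad (L^{\mathsf T}-\lambda)\Sc\Psi=\lambda\Sc b .
\ee
Define
\[
d(\lambda)=\big([L,\chi_+]U,\Sc\Psi\big)-\lambda(\chi_+U,\Sc b)-(\chi_-b',\Sc\Psi).
\]

\begin{lemma}\label{d}
The function $d$ is holomorphic on $\D$, and $d=1+O(\Lambda)+o(1)$.
\end{lemma}

\begin{proof}
The pole of $U$ at $0$ has residue $C_*w'$. It contributes the residue $C_*([L,\chi_+]w',1+C_*w)$ to $d$. This vanishes, because $[L,\chi_+]$ preserves parity.

On $\partial\D$, replace $w$, $P_-$ and $\psi$ by $\phi$, $0$ and $e^{i\xi x}$. The error is $\Ot(a)$. All functions now vary on the scale $X$, and on such functions $[L_\phi,\chi_+]$ is $O(\ep^3)$. So the terms containing $C_*$ are $O(\ep^2)$. Since $([L^0,\chi_+]e^{i\xi x},e^{-i\xi x})=-\Omega'(\xi)$, the other terms add up to
\[
\frac{i\xi}{\lambda}\big(-\Omega'(\xi)+2i\xi I\big)=1+O(\Lambda)+o(1).
\]
The left side is holomorphic on $\D$ and differs from $d$ by $o(1)$ on $\partial\D$. The maximum principle finishes the proof.
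\end{proof}

We now restrict to $|\Lambda|\le\eta$, where $\eta$ is a small constant, and define the symmetric operator
\[
\Bc(\lambda)z=\Hc z-\lambda\partial^{-1}z+\frac{\lambda}{d(\lambda)}[z,b]\,b\qquad\text{on }Z .
\]

\begin{lemma}\label{equiv}
If $\Re\lambda>0$ and $|\Lambda|\le\eta$, then $\lambda$ is an eigenvalue of $L$ if and only if $\Bc(\lambda)$ has a nontrivial kernel.
\end{lemma}

\begin{proof}
Let $v$ be an eigenfunction. Apply Lemma \ref{shift} and Proposition \ref{ripple}(iii) to $\chi_-v$. Since $U-\psi'/\lambda\in Z$, we get $v=z+\alpha U$ with $z\in Z$. By \eqref{U}, a function of this form solves $Lv=\lambda v$ exactly when
\be\label{z}
\Hc z-\lambda\partial^{-1}z+\alpha b=0 .
\ee
Any such solution is smooth, and is square integrable near $-\infty$. Put $f=(L_+-\lambda)\chi_+v\in L^2_{2\mu}$. Since $\chi_+v\in Z$, Lemma \ref{shift} shows that $\chi_+v\in L^2$ if and only if $(f,\Sc\psi)=0$.

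Both $\Sc\Psi-\Sc\psi$ and $L-L_+$ involve only $w-P_+$, which decays at $+\infty$. So we may transpose the terms containing them, and
\[
(f,\Sc\psi)=\big((L-\lambda)\chi_+v,\Sc\Psi\big)-\big(\chi_+v,(L^{\mathsf T}-\lambda)\Sc\Psi\big)
=\big([L,\chi_+]v,\Sc\Psi\big)-\lambda(\chi_+v,\Sc b).
\]
Next, $[L,\chi_+]z=-(L-\lambda)\chi_-z-\alpha\chi_-b'$, and $\chi_-z$ is localized. Transposing once more gives
\[
(f,\Sc\psi)=\alpha\,d(\lambda)-\lambda[z,b].
\]
This vanishes exactly when $\alpha=\lambda[z,b]/d$, and then \eqref{z} is $\Bc(\lambda)z=0$. Since $U\notin Z$, we have $v\ne0$ if and only if $z\neq0$.
\end{proof}

\subsection{An Evans function}
Let $h=\phi'/[\phi',\phi']$. By \eqref{kdvlim} and the properties of the KdV linearization, the problem
\[
\Hc z-Eh=f,\qquad[z,h]=0
\]
has a unique solution $(z,E)$ for each $f\in Z$, and
\be\label{border}
\|z\|_Z\le C\|\ell(D)^{-1}f\|_Z\le C\ep^{-2}\|f\|_Z .
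\ee
Since $\|\Bc(\lambda)-\Hc\|\le C\ep^2|\Lambda|$, the same is true with $\Bc(\lambda)$ in place of $\Hc$, if $\eta$ is small. Define $z(\lambda)$ and $E(\lambda)$ by
\[
\Bc(\lambda)z=Eh,\qquad[z,h]=1 .
\]
Then $E$ is holomorphic and real for real $\lambda$. It vanishes exactly when $\Bc(\lambda)$ has a kernel. Write $E=\sum E_n\lambda^n$. By symmetry,
\be\label{var}
E=[\Bc z,z],\qquad E'=[\Bc'z,z],\qquad E=[\Bc\tilde z,\tilde z]-[\Bc\tilde z,\tilde z-z]\quad\text{if }[\tilde z,h]=1 .
\ee
Differentiating \eqref{phi} in $x$ and in $c$ gives
\be\label{F}
\Hc\phi'=F:=-sg'-2y\phi',\qquad \Hc\phi_c=-\phi+F_1,\quad F_1:=-\partial_c(sg)-2y\phi_c .
\ee
Here $F$ is odd, $F_1$ is even, and both are localized and $\Ot(a)$.

\begin{lemma}\label{E23}
Uniformly for $|\Lambda|\le\eta$,
\[
E=\tfrac92\ep^7\big(\gamma\Lambda^2+\Lambda^3+O(\Lambda^4)+o(1)\big).
\]
In particular $E_2\sim9\gamma\ep/2$ and $E_3\sim9/(2\ep^2)$.
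\end{lemma}

\begin{proof}
Take $\tilde z=\phi'-\lambda\phi_c$. By \eqref{F}, $(\Hc-\lambda\partial^{-1})\tilde z=\lambda^2\partial^{-1}\phi_c+\Ot(a)$. By \eqref{b} and \eqref{IQ},
\[
[\tilde z,b]=-\frac{(i\xi)^2}{\lambda}\int\phi^2e^{-i\xi x}+2i\xi\int\phi\phi_ce^{-i\xi x}+o(\ep^2)
=\ep^2\big(-6\Lambda+9\Lambda+O(\Lambda^2)+o(1)\big).
\]
Hence $\|\Bc\tilde z\|_Z\le C\ep^5(|\Lambda|^2+o(1))$. By \eqref{border}, the last term in \eqref{var} is $\ep^7(O(\Lambda^4)+o(1))$. Also $[\partial^{-1}\phi_c,\phi']=Q_c$ and $[\partial^{-1}\phi_c,\phi_c]=I_c^2/2$. So
\[
[\Bc\tilde z,\tilde z]=Q_c\lambda^2-\tfrac12I_c^2\lambda^3+\lambda[\tilde z,b]^2/d+\Ot(a).
\]
Now use \eqref{IQ} and Lemma \ref{d}.
\end{proof}

\subsection{The exponentially small coefficients}

\begin{lemma}\label{E01}
We have
\[
E_0=\kappa V\rho^2\tau+o(a\rho),\qquad E_1=\frac{\pi\kappa V\rho^2}{\gamma\ep^3}+o(\ep^{-3}a\rho).
\]
\end{lemma}

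\begin{proof}
Write $z(0)=\phi'+y_0$. Then $\Hc y_0-E_0h=sg'+2y\phi'$ and $[y_0,h]=0$. By \eqref{y}, $\|y\phi'\|_Z\le C\ep^3a$. Compare $y_0$ with the derivative of $2\rho\mathsf H\sin\kappa x$, whose pairing with $h$ is $O(\ep^\infty\rho)$. By \eqref{emit}, \eqref{osc} and \eqref{border},
\be\label{y0}
y_0=2\rho\kappa\,\mathsf H(X)\cos\kappa x+O(\ep a)\quad\text{in }Z,\qquad\|y_0\|_Z\le C\rho .
\ee

\emph{The coefficient $E_0$.} We have $E_0=[\Hc z(0),\phi']=-(F,\phi'+y_0)$. Since $(F,w')=(\phi',\Hc w')=0$, this equals $(F,y'-y_0)$. By \eqref{y},
\[
(F,y')=s(g'',y)+(\phi'',y^2)=s\kappa^2a\sin\theta+O(\ep a\rho)+O(\ep^3a^2).
\]
To leading order $g'$ is a multiple of $\mathsf g\sin\kappa x$, so \eqref{y0} gives $(F,y_0)=O(\ep a\rho)$. Since $s\kappa^2=\kappa V\rho$ and $a\le C\rho/\ep$, the formula for $E_0$ follows.

\emph{The coefficient $E_1$.} Let $b_0$ be $b$ at $\lambda=0$. By \eqref{var},
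\be\label{E1}
E_1=-2(\phi,y_0)-[\partial^{-1}y_0,y_0]+[z(0),b_0]^2/d(0).
\ee
The second term is $O(\ep^{-2}\rho^2)$.

For the first term, parity gives $(\Hc\phi_c,z(0))=E_0(\phi_c,h)=0$. Hence $(\phi,y_0)=(F_1,y_0)$, by \eqref{F} and parity again. Now $\|F_1+s_cg\|_q\le C(\rho/\ep+a)$, and
\[
(g,y_0)=2\rho\kappa\int\mathsf g\mathsf H\,dX+O(\ep a)=\rho\kappa+O(\ep a).
\]
So $-2(\phi,y_0)=2\kappa\rho s_c+O(\ep^{-2}a\rho)$. By \eqref{stokes} this is the stated main term.

For the third term, Proposition \ref{ripple} gives $b_0=-(w-P_-)(C_\ep+\pi_1+x\pi_2)$. Here $C_\ep=O(\ep^{-2})$ is a constant, and $\pi_1,\pi_2$ are periodic with mean zero and size $\Ot(a)$. Since $[\phi',\phi]=0$,
\[
[z(0),b_0]=-C_\ep\big([y_0,\phi]+[\phi',y-P_-]\big)-[\phi',\phi(\pi_1+x\pi_2)]+\Ot(a^2).
\]
The first group is $O(\rho/\ep+a)$. The next bracket is $O(\ep^\infty a)$, by repeated integration by parts. So the third term in \eqref{E1} is also $O(\ep^{-2}\rho^2)$.
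\end{proof}

\subsection{Proof of Theorem \ref{main}}
Fix $\eta$ so small that Lemma \ref{E23} and Rouch\'e's theorem give exactly two zeros of $E$ in $|\Lambda|\le\eta$. By Proposition \ref{away} and Lemma \ref{equiv}, the spectrum of $L$ in $\Re\lambda>0$ consists of those zeros that lie in this half-plane.

Since $\theta\neq0$, we have $a\le C\rho|\tau|$. Lemmas \ref{E23} and \ref{E01} then give
\[
\frac{E_0}{E_2}\sim\frac{2\kappa V\rho^2\tau}{9\gamma\ep},\qquad E_1=\Ot(\rho^2).
\]
The terms of $E$ of degree four and higher are $\Ot(\lambda^4)$. So the two zeros are simple, and
\[
\lambda=\pm\sqrt{-E_0/E_2}+\frac{E_0E_3-E_1E_2}{2E_2^2}+\Ot(\rho^3),\qquad
\frac{E_0E_3-E_1E_2}{2E_2^2}=\frac{\kappa V\rho^2}{9\gamma^2\ep^4}\big(\tau-\pi+o(\tau)\big).
\]
If $\theta<0$, the zeros are real and exactly one is positive. If $\theta>0$, they are complex conjugates, and their real part has the sign of $\tau-\pi$. The symmetry of the spectrum completes the proof. \qed

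\section{Discussion}

The edge of the stability window is $\arctan\pi\approx72.3^\circ$ for every symbol satisfying (M1)--(M3). The number $\pi$ here is the distance from the real axis to the poles of $\sigma$. The constant $S$ cancels, and we needed only that it is positive.

Theorem \ref{main} does not decide the two phases $\theta=0$ and $\theta=\arctan\pi$, where the next order in $\ep$ is required. It also says nothing about the nonlinear stability of the waves in case (ii). The argument leading to \eqref{formal} uses only the KdV limit and one resonant mode. We therefore expect the same window for the full water wave problem, but we have not proved this.

\appendix

\section{Proofs of Technical Estimates}

\subsection{The symbol \eqref{whitham} satisfies (M3)}
Put $y=2k$ and $t=\beta k^2$. Differentiating twice gives
\[
4\sinh^2(y)\,(1+t)^2\,\frac{k^2(km)''}{km}=A(y)t^2+B(y)t-N(y),
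\]
where
\begin{align*}
A&=3\sinh^2y+6y\sinh y+y^2-2y^2\cosh y,\\
B&=6\sinh^2y+8y\sinh y+2y^2-4y^2\cosh y,\\
N&=\sinh^2y-2y\sinh y-y^2+2y^2\cosh y .
\end{align*}
Let $A_j,B_j,N_j$ be the coefficients of $y^{2j}$. The constant terms vanish, and $A_1=8$, $B_1=12$, $N_1=0$. For $j\ge2$, the coefficients multiplied by $(2j)!$ are
\[
a_j=\tfrac32\,4^j+16j-8j^2,\qquad b_j=3\cdot4^j+24j-16j^2,\qquad n_j=\tfrac12\,4^j+8j(j-1).
\]
These are positive. We have $n_{j+1}\le4n_j$ for $j\ge2$, while $a_j\ge4a_{j-1}$ and $b_j\ge4b_{j-1}$ for $j\ge4$. The ratios $B_{j-1}/N_j$, $j\ge2$, begin $12,12,30$, and the ratios $A_{j-2}/N_j$ begin $0,72,180,540$. So both sequences are nondecreasing and unbounded.

The coefficient of $y^{2j}$ in $At^2+Bt-N$ is $\beta^2A_{j-2}/16+\beta B_{j-1}/4-N_j$. It starts at $3\beta-1<0$ for $j=2$, and it changes sign exactly once. Such a power series has exactly one positive zero. \qed

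\subsection{Proof of Proposition \ref{core}}
The Volterra equation in Step 3 is the inner equation of the formal theory \cite{PRG,AY}. We justify it by a weighted estimate that also allows complex $\ep$.

Fix a small $\ep_0>0$. Put $K_\ep=\kappa/\ep$ and $K_0=K_{\ep_0}$. Let $\ep$ range over a complex disc $|\ep-\ep_0|\le\eta_1\ep_0^2$, with $\eta_1$ a constant so small that $|K_\ep-K_0|\le1/8$. We work with even holomorphic functions on the strip $\Sigma=\{|\Im K|<1/2\}$, and write $t=|\Re K|$. Let
\[
l(K)=\ep^{-2}\ell(\ep K),\qquad\Gamma(K)=e^{-(K-K_\ep)^2}+e^{-(K+K_\ep)^2},\qquad
\Tc f=\frac1l\Big(f-\frac{f(K_\ep)}{\Gamma(K_\ep)}\Gamma\Big).
\]
Then \eqref{phi} holds if $\hat W=\Tc(\hat W*\hat W)$ and $s=2\pi\ep^3(\hat W*\hat W)(K_\ep)/\Gamma(K_\ep)$.

We have $\hat\sigma=3\gamma K/\sinh\pi K$ and $\hat\sigma*\hat\sigma=\gamma(1+K^2)\hat\sigma$. So $u=\hat W-\hat\sigma$ must solve
\be\label{ueq}
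u-\mathcal Lu=\Tc(u*u)+\Tc\big((\gamma(1+K^2)-l)\hat\sigma\big),\qquad\mathcal Lu=2\Tc(\hat\sigma*u).
\ee

Let $A$ be large, with $A\ep_0\le1/2$. In Steps 1 and 2 constants do not depend on $A$. For $0\le t\le K_0$ put
\[
\mathsf b(t)=\frac{K_0}{1+K_0-t},\quad\mathsf l(t)=\frac{\mathsf b(t)}{\jb t^2},\quad\mathsf e(t)=e^{-(\pi-A\ep_0)t},\quad
\ww(t)=\ep_0^{3/2}\jb t^{5/2}\mathsf b(t)\mathsf e(t).
\]
For $t\ge K_0$ put $\mathsf l(t)=\mathsf l(K_0)$ and $\ww(t)=\ww(K_0)\mathsf z(t-K_0)$, where $\mathsf z(t)=e^{-|t|}\jb t^{-2}$. Extend $\ww$ evenly, and use the norm $\|u\|=\sup_\Sigma|u|/\ww$.

We have $l=\gamma(1+K^2)+O(\ep^2K^4)$ for $t\le2K_0$, and $|l|^{-1}\le C\mathsf l(t)$ at distance at least $1/8$ from $\pm K_\ep$. Using the maximum principle near $\pm K_\ep$, we see that
\be\label{Tbound}
\mathsf l\,|f|\le\ww\text{ on }\Sigma\quad\Longrightarrow\quad\|\Tc f\|\le C .
\ee
In this estimate, the value of $\Tc f$ at $K$ involves $f$ only near $K$ and at $K_\ep$.

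\emph{Step 1: convolutions.} First we claim that
\be\label{ww}
\mathsf l\,(\ww*\ww)\le C\ww .
\ee
If $0\le t-t'\le t'\le K_0$, then $\jb{t-t'}\mathsf b(t')\mathsf b(t-t')\le C\jb t\jb{(t-K_0)_+}^2$. So the part of $\ww*\ww$ with both arguments in $[0,K_0]$ is at most
\[
C\ep_0^3\jb t^6\jb{(t-K_0)_+}^2e^{-(\pi-A\ep_0)t},
\]
and it vanishes for $t>2K_0$. This is bounded by $C\ww/\mathsf l$.

The remaining parts are $O(\ep_0^{3/2}\ww(t))$. For $t\le K_0$ this follows from $\ww(t')\le C\ww(t)$ for $t'\ge t$, and $\int\ww\le C\ep_0^{3/2}$. For $t\ge K_0$, if exactly one argument is in $[-K_0,K_0]$, use $\int_{-K_0}^{K_0}e^{2|t'|}\ww\le C\ep_0^{3/2}$. If neither is, use $\mathsf z*\mathsf z\le C\mathsf z$ and the fact that $\ww(K_0)e^{K_0}$ is exponentially small. This proves \eqref{ww}.

Next, $|\hat\sigma|\le\mathsf v(t):=6\gamma(|t|+C)e^{-\pi|t|}$ on $\Sigma$. For $t\le K_0$, the part of $\mathsf v*\ww$ with $t'\notin[0,t]$ is at most $C\ww(t)$. The rest equals
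\[
6\gamma\ep_0^{3/2}\mathsf e(t)\int_0^t(t-t'+C)e^{-A\ep_0(t-t')}\jb{t'}^{5/2}\mathsf b(t')\,dt' .
\]
We bound this in two ways. Using $\mathsf b(t')\le\mathsf b(t)$ and $\int_0^t(t-t')\jb{t'}^{5/2}dt'\le\frac4{63}\jb t^{9/2}$, we get
\be\label{vw1}
2\,\mathsf v*\ww\le\big(\tfrac{16}{21}\gamma\jb t^2+C\jb t\big)\ww\qquad(t\le K_0).
\ee
Using $(t-t'+C)\mathsf b(t')\le CK_0$ instead, we get for any $\delta\in(0,1)$
\be\label{vw2}
\mathsf l\,(\mathsf v*\ww)\le C\delta^{-2}A^{-1}\ww\qquad(t\ge\delta K_0).
\ee
For $t>K_0$, \eqref{vw2} follows from the case $t=K_0$. Indeed $\mathsf v(t-t')\le C\mathsf z(t-K_0)\mathsf v(K_0-t')$ for $t'\le K_0$, and the range $t'>K_0$ contributes at most $C\ww(t)$.

\emph{Step 2: the fixed point.} Choose $\delta$ small, and then $t_0$ and $A_0$ large. By \eqref{vw1} and \eqref{vw2}, we have $|\mathcal Lu|\le\frac9{10}\|u\|\ww$ for $t\ge t_0$, provided $A\ge A_0$ and $\ep_0$ is small.

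We claim that $\|u\|\le C\|u-\mathcal Lu\|$ whenever $A\ge A_0$ and $A\ep_0$ is small enough. If not, take a sequence with $A\ep_0\to0$, $\|u\|=1$ and $\|u-\mathcal Lu\|\to0$. By Montel's theorem, a subsequence of $\ep_0^{-3/2}u$ converges locally uniformly to an even, exponentially decaying solution of $\gamma(1+K^2)u_\infty=2\hat\sigma*u_\infty$. Hence $u_\infty=0$. Then $\mathcal Lu/\ww\to0$ uniformly for $t\le t_0$, and so $\limsup\|u\|\le9/10$. This is a contradiction.

For fixed $\ep$, $\mathcal L$ is compact, since $l^{-1}\to0$ at infinity and $\hat\sigma$ is holomorphic in a wider strip. So $1-\mathcal L$ is invertible, with a uniform bound.

By \eqref{Tbound}, the last term in \eqref{ueq} has norm at most $C\sup_t(\ep_0\jb t)^{1/2}e^{-A\ep_0t}\le CA^{-1/2}$. By \eqref{ww}, $\|\Tc(u_1*u_2)\|\le C\|u_1\|\|u_2\|$. Fix $A$ large. Then \eqref{ueq} is solved by contraction, with $\|u\|\le1$. The solution is holomorphic in $\ep$, and real for real $\ep$ and $K$.

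Shifting contours gives $|\partial_X^j(W-\sigma)|\le C_j\ep_0^{3/2}e^{-|X|/2}$, and Cauchy's estimate gives the bound on $\ep\partial_\ep W$. The bounds of Step 1 at $t=K_0$ show that $se^{\pi K_\ep}$ is bounded on the disc.

\emph{Step 3: the constant $S_0$.} For real $\ep$ and $0<k<\kappa$, let $f_\ep(k)=\ep e^{\pi k/\ep}\hat W(k/\ep)$. By Step 2,
\[
|f_\ep(k)|\le\frac{C(\ep+k)}{\ep+\kappa-k},\qquad\limsup_{\ep\to0}|f_\ep(k)-6\gamma k|\le\frac{Ck^{5/2}}{\kappa_0-k}.
\]
Arguments outside $[0,K]$ contribute only $O(\ep)$ to $\ep^3e^{\pi K}(\hat W*\hat W)(K)$ when $0\le K\le K_\ep$. Therefore, for fixed $k<\kappa_0$,
\[
\ell(k)f_\ep(k)=\int_0^kf_\ep(k')f_\ep(k-k')\,dk'+o(1),\qquad
se^{\pi K_\ep}=2\pi\int_0^\kappa f_\ep(k')f_\ep(\kappa-k')\,dk'+o(1).
\]
The last integrand is uniformly bounded.

Along any sequence $\ep\to0$ put $J=\limsup f_\ep-\liminf f_\ep$ and $\bar f=\limsup|f_\ep|$. Then $J=O(k^{5/2})$ near $0$, and Fatou's lemma gives
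\[
(1-m(k))J(k)\le2\int_0^k\bar f(k-k')J(k')\,dk' .
\]
On a short interval $(0,k_1)$ this yields $\sup J/k^{5/2}\le(\frac{16}{21}+O(k_1))\sup J/k^{5/2}$, so $J=0$ there. Gronwall's inequality then gives $J=0$ on $(0,\kappa_0)$. Thus $f_\ep$ converges pointwise to a function $f_0=6\gamma k+O(k^{5/2})$ with
\[
(1-m(k))f_0(k)=\int_0^kf_0(k')f_0(k-k')\,dk' .
\]
This function is continuous, and positive near $0$. Since $1-m>0$ on $(0,\kappa_0)$, it cannot have a first zero there. By bounded convergence,
\[
se^{\pi K_\ep}\to S_0:=2\pi\int_0^{\kappa_0}f_0(k')f_0(\kappa_0-k')\,dk'>0 .
\]

\emph{Step 4: the derivative.} Regard $se^{\pi K_\ep}$ as a function of $(\ep-\ep_0)/(\eta_1\ep_0^2)$ on the unit disc. It is bounded and holomorphic, and it tends to $S_0$ on the real diameter as $\ep_0\to0$. By Vitali's theorem its derivative at the center tends to zero. Hence $\partial_\ep\log s=(\pi\kappa+o(1))\ep^{-2}$, and \eqref{stokes} follows. \qed

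\subsection{Proof of Lemma \ref{lap}}
Put $t=\mu/2$. If the lemma fails, there is a sequence with $\ep\to0$, $\omega\to\omega_\infty$, $\|u\|_{-t}=1$ and $\ep^{-2}\|f\|_t\to0$. We have $\Im\omega>0$ and
\be\label{BS}
u=\ep^2\mathsf G(D)\big(2Wu+\ep^{-2}f\big),\qquad\mathsf G(k)=\frac{k}{\omega-\Omega(k)} .
\ee
Consider the poles of $\mathsf G$ that converge to real points. After their principal parts are subtracted, $\mathsf G$ is uniformly bounded on $\R$. For nonreal $k_i$ the kernel of $(D-k_i)^{-1}$ is bounded by $1$, so this operator has norm $O(1/\ep)$ from $L^2_t$ to $L^2_{-t}$. Hence a pole that converges to a simple root of the limiting equation $\Omega=\omega_\infty$ contributes $O(\ep)$ to $\ep^2\mathsf G(D)$. If there are no other poles, \eqref{BS} is contradicted. Two cases remain.

\emph{A double root.} By complex conjugation we may assume that it is $k_g$. The two poles are $k_c\pm\ep\zeta$, with $\Im\zeta>0$, and they lie on opposite sides of the real axis. Their residues are $O(1/|\ep\zeta|)$. So if $|\zeta|\to\infty$, then $\ep^2\mathsf G(D)\to0$ again.

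Otherwise we may assume that $\zeta$ is bounded, and then $\Im k_c=O(\ep^2)$. By partial fractions,
\[
\ep^2\mathsf G(D)=-C_\ep\,e^{ik_cx}(-\partial_X^2-\zeta^2)^{-1}e^{-ik_cx}+O(\ep),\qquad C_\ep\to C_0:=\frac{2k_g}{\Omega''(k_g)}>0 .
\]
Thus $u=e^{ik_cx}\tilde u+o(1)$ in $L^2_{-t}$, where $\tilde u\in L^2$ and
\[
(-\partial_X^2+2C_0\sigma-\zeta^2)\tilde u=o(1)\quad\text{in }L^2_{t/2}.
\]
The potential is positive, so there is no eigenvalue and no resonance at zero. Equivalently, the Wronskian of the Jost solutions has no zero in $\Im\zeta\ge0$. The Green's function is therefore bounded by $C\jb X\jb{X'}$, uniformly for bounded $\zeta$. Hence $\tilde u\to0$ in $L^2_{-t/2}$ and $u\to0$ in $L^2_{-t}$, a contradiction.

\emph{A triple root.} Here $\omega_\infty=0$. Let $\mathsf G_1$ be $\mathsf G$ minus its principal parts near $\pm\kappa$. For $|k|\le\delta$ with $\delta$ small, and $0\le\Im k\le t\ep$,
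\[
\Im(\omega-\Omega(k))\ge\Im\omega+c_1\big(\ep^2+|k|^2\big)\Im k .
\]
So $\mathsf G_1$ has no poles in $0\le\Im k\le t\ep$, and we may evaluate $\mathsf G_1(D)$ on $Z_{-t}$. On the line $\Im K=t$ we have $|\ep^2\mathsf G_1(\ep K)|\le C/\jb K$ for $|K|\le\delta/\ep$, and the bound $C\ep^2$ beyond.

Pass to a subsequence. If $|\lambda|/\ep^3\to\infty$, this symbol tends to zero uniformly on the line, which contradicts \eqref{BS}. If $\lambda/\ep^3\to\Lambda$, it tends uniformly to
\[
\mathsf G_\Lambda(K)=\frac{K}{i\Lambda+\gamma K(1+K^2)} .
\]
By compactness, \eqref{BS} then has a nonzero limit $u=2\mathsf G_\Lambda(D_X)(\sigma u)$ in $e^{-tX}L^2$. This is an eigenfunction of $\partial_X(\gamma(1-\partial_X^2)-2\sigma)$ with $\Re\Lambda\ge0$ and $|\Lambda|\ge\eta$. But Pego and Weinstein \cite[Section 2]{PW94} proved that on $e^{-tX}L^2$, $0<t<1/\sqrt3$, this operator has no eigenvalue in the closed right half-plane other than $0$. \qed

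\end{document}
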